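\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\crs}{\operatorname{cr}}
\let\sub=\subseteq

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Kontsevich--Zagier rules for $p$-adic exponential integrals]
{Kontsevich--Zagier rules for $p$-adic exponential integrals, uniformly in the field}
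\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers and Halupczok showed that any equality between the measures of two semi-algebraic families over $\QQ_p$ follows from four elementary rules. We extend this to oscillatory integrals and make it uniform in the field: an identity between definable families of exponential integrals which holds on a given class of $p$-adic fields has one derivation valid in the entire class. Besides geometric rules, the derivation only uses identities between finite sums over residue rings of fixed level, and we show that these cannot be dispensed with. Over a fixed field we also allow arbitrary multiplicative quasi-characters; the four original rules and linearity then suffice.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich and Zagier \cite{KZ} asked whether every equality between periods is a consequence of a few rules of calculus. Cluckers and Halupczok \cite[Theorem~2.3]{CH} proved an analogue over $\QQ_p$, even in families. If two semi-algebraic families $(X_s)_s$ and $(Y_s)_s$ have the same finite measure for every $s$, then this can be derived by additivity, by discarding sets of lower dimension, by change of variables, and by taking products with $\ZZ_p$.

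Many identities between $p$-adic integrals are beyond the reach of that theorem, for two reasons. They involve an additive character $\psi$, as Fourier transforms and Kloosterman integrals do. And they hold for all $p$ at once, whereas the derivation given in \cite{CH} depends on $p$. The main result of this paper, Theorem~\ref{thm.main}, removes both restrictions. It concerns integrals
\[
\int_{X_s}\psi(f(s,x))\,d\mu(x),
\]
where $X$ and $f$ are given by formulas and where the field and $\psi$ run through an arbitrary class $\cK$. There is no condition on the residue characteristic or on the ramification, and $\psi$ may be fixed or may vary. Every identity between such integrals that holds throughout $\cK$ has a single finite derivation, valid throughout $\cK$. The problem of finding rules for motivic integrals in the sense of \cite{CL08} is raised in \cite{CH}, and our theorem solves the uniform $p$-adic form of that problem.

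One of our rules has no counterpart in \cite{CH}. It allows the use of identities between finite sums over the residue field, or over a residue ring of fixed level at finitely many primes. For a single field $\QQ_p$, it reduces to $\int_{\ZZ_p}\psi=0$ (Corollary~\ref{cor.Qp}). One might hope for the same when $p$ varies, but this is false, already for measures of sets (Proposition~\ref{prop.sharp}). For some classes $\cK$, no rules with first order hypotheses can take its place (Remark~\ref{rem.ss}).

Over a fixed field, the method also applies when the integrand contains quasi-characters of $K^\times$, such as complex powers of the norm. With complex coefficients, the four rules of \cite{CH} then account for all identities (Theorem~\ref{thm.mult}).

These results should be compared with the universal integration theories of Hrushovski--Kazhdan \cite{HK}, which includes an additive character, and of Stout--Vermeulen \cite{SV}. Both work in residue characteristic $0$ and describe a ring given by transformation rules in terms of other Grothendieck rings. Severin \cite{Sev} proved a universality result for elementary extensions of $\QQ_p$. Here, as in \cite{CH}, the point is that a numerical equality already implies the formal one.

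\medskip
From model theory we need quantifier elimination and cell decomposition, in the uniform versions of \cite{CH18}. Our way of integrating one variable at a time follows \cite{CL08,CL10,CH18}, and we have to carry it out using only the rules. The idea of separating exponentials by orthogonality on balls is taken from Cluckers--Gordon--Halupczok \cite{CGH}. Neither the theorem of \cite{CH} nor the result on Presburger bijections behind it is used. Some variants and open points are collected in Remark~\ref{rem.final}.

\section{Statement of the main results}\label{sec.results}

By a \emph{$p$-adic field} we mean a finite extension $K$ of some $\QQ_p$, together with a uniformizer $\varpi$ and an additive character $\psi\colon K\to\CC^\times$ which is trivial on the maximal ideal $\cM$ but not on the valuation ring $\cO$. We write $q=\#\cO/\cM$, and we normalize the valuation and the Haar measure by $v(\varpi)=1$ and $\mu(\cO)=1$. A \emph{ball} is a set $a+\varpi^r\cO$, and a \emph{box} is a product of balls. For an integer $N\ge1$, put $\RF_N=\cO/N\cM$; this is the residue field unless $p$ divides $N$. Let $\ac_N(x)\in\RF_N$ be the class of $x\varpi^{-v(x)}$, with $\ac_N(0)=0$.

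We use the generalized Denef--Pas language of \cite{CH18}. Its sorts are the rings $K$ and $\RF_N$ and the ordered group $\ZZ$, and it contains the maps $v$ and $\ac_N$. Fix any set $\cK$ of $p$-adic fields. A \emph{definable set} is a family $X=(X_K)_{K\in\cK}$ of subsets of a product of sorts, given by one parameter free formula. We usually drop the index $K$. Assertions about definable objects are meant for all $K\in\cK$, with integers such as $N$ independent of $K$. If $\cK$ has only one member, parameters from $K$ may be allowed as well. In that case the definable subsets of $K^n$ are the semi-algebraic ones. For $\QQ_p$ with $\varpi=p$ and without parameters, they are the sets considered in \cite{CH}.

A \emph{phase} on a definable set $X$ is a map $f\colon X\to K/\cM$ such that the condition $y\in f(x)$ is definable. It is \emph{bounded} if its values lie in $N^{-1}\cO/\cM$ for some $N$.

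\begin{defn}\label{defn.E}
Let $S$ be a definable set. An \emph{integrand} over $S$ is a pair $(X,f)$, where $X\sub S\times K^n$ is definable (for some $n\ge0$), all fibers $X_s$ have finite measure, and $f$ is a phase on $X$. Let $E_S$ be the abelian group with one generator $[X,f]$ for each integrand and with the following relations.
\begin{enumerate}
\item[(E1)] (Additivity) If $X$ is the disjoint union of definable sets $X_1$ and $X_2$, then $[X,f]=[X_1,f]+[X_2,f]$.
\item[(E2)] (Null sets) If every $X_s$ has empty interior, then $[X,f]=0$.
\item[(E3)] (Permutations) Permuting the coordinates of $K^n$ does not change $[X,f]$.
\item[(E4)] (Unit boxes) If $(Z,g)$ is an integrand, $X\sub Z\times K^m$ is definable, and $X_z$ is a box of measure $1$ for every $z\in Z$, then $[X,g]=[Z,g]$.
\item[(E5)] (Finite sums) Let $(Z,g)$ be an integrand. For $i=1,2$, let $A_i\sub Z\times\RF_N^k$ be definable, with a bounded phase $\eta_i$ and with preimage $\tilde A_i\sub Z\times\cO^k$. If
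\[
\sum_{\xi\in A_{1,z}}\psi(\eta_1(z,\xi))=\sum_{\xi\in A_{2,z}}\psi(\eta_2(z,\xi))\qquad\text{for all }z\in Z,
\]
then $[\tilde A_1,g+\eta_1]=[\tilde A_2,g+\eta_2]$.
\end{enumerate}
\end{defn}

The relations are stable under fiber products, so $[X,f]\cdot[Y,g]=[X\times_SY,f+g]$ makes $E_S$ a commutative ring with unit $[S,0]$. They are also true for integrals. Hence
\[
I[X,f](K,s)=\int_{X_s}\psi(f(s,x))\,d\mu(x)
\]
defines a ring homomorphism $I$ from $E_S$ to the complex functions on the set of pairs $(K,s)$ with $K\in\cK$ and $s\in S_K$.

\begin{thm}\label{thm.main}
For every $\cK$ and every definable set $S$, the homomorphism $I$ is injective. The same holds for the variant of $E_S$ in which all phases are required to be zero.
\end{thm}

To compare this with \cite{CH}, consider three further relations.
\begin{enumerate}
\item[(C)] (Change of variables) $[X,f\circ\phi]=[Y,f]$ if $\phi\colon X\to Y$ is a definable bijection over $S$ such that each $\phi_s$ is a $C^1$ map between open subsets of $K^n$ whose Jacobian determinant has norm $1$.
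\item[(U)] (Unit ball) $[Z\times\cO,g]=[Z,g]$.
\item[(O)] (Orthogonality) $[Z\times\cO,g+y]=0$, where $y$ is the last coordinate.
\end{enumerate}
The four rules of \cite{CH} are (E1), (E2), (C) and (U).

\begin{cor}\label{cor.Qp}
Suppose that all members of $\cK$ are fields $\QQ_p$, with $\varpi=p$.
\begin{enumerate}
\item In Definition~\ref{defn.E}, one can replace \textup{(E5)} by \textup{(O)} together with the case $\eta_1=\eta_2=0$ of \textup{(E5)}, which only compares cardinalities.
\item If $\cK$ has one member and $S\sub\QQ_p^m$, then $E_S$ is defined by the relations \textup{(E1), (E2), (C), (U)} and \textup{(O)}. For $S=\{0\}$, the map $I$ is an isomorphism onto the cyclotomic field $\QQ(\zeta_{p^\infty})$.
\end{enumerate}
\end{cor}

With zero phases, (O) is not needed in (2), and one recovers the main theorem of \cite{CH}.

For the next result, fix one $p$-adic field $K$ and allow parameters. A \emph{character function} on a semi-algebraic set $X$ is a function of the form
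\[
\varphi=c\cdot\psi(f)\,\chi_1(h_1)\cdots\chi_k(h_k),
\]
where $c\in\CC$, the maps $f\colon X\to K$ and $h_i\colon X\to K^\times$ are semi-algebraic, and the $\chi_i\colon K^\times\to\CC^\times$ are continuous homomorphisms.

\begin{thm}\label{thm.mult}
Let $S\sub K^m$ be semi-algebraic. Let $V_S$ be the complex vector space generated by symbols $[X,\varphi]$, where $X\sub S\times K^n$ is semi-algebraic and $\varphi$ is a character function which is integrable on each $X_s$, modulo $[X,c\varphi]=c[X,\varphi]$ and the rules \textup{(E1), (E2), (C), (U)}. Then integration over the fibers defines an injective map $V_S\to\CC^S$.
\end{thm}

Finally, Corollary~\ref{cor.Qp}(2) does not hold uniformly in $p$.

\begin{prop}\label{prop.sharp}
Let $\cK$ consist of the fields $\QQ_p$ for all $p$, with $\varpi=p$, and let $S=\{0\}$. The sets
\[
X=\{x\in\cO\mid x^2+1\in4\cM\},\qquad
Y=\{x\in\cO\mid x^2-1\in4\cM,\ \exists y\ y^2=-1\}
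\]
have the same measure for every $p$, but $[X,0]=[Y,0]$ does not follow from \textup{(E1)--(E4), (C)} and \textup{(O)}.
\end{prop}

Theorem~\ref{thm.main} is proved in Section~\ref{sec.proof}. We first use the rules to remove the variables of integration, which brings any element of $E_S$ into a normal form (Proposition~\ref{prop.normal}). We then remove the variables of $S$, one at a time, by arguments of linear independence, until only an identity of finite sums is left. Sections~\ref{sec.prep} and~\ref{sec.aux} provide the tools, and Section~\ref{sec.rest} contains the proofs of the other three results.

\section{Definable data in one variable}\label{sec.prep}

\begin{conv}
The letter $R$ denotes a finite product of rings $\RF_N$, and $W$ denotes a finite product of such rings and of copies of $\ZZ$. Definable maps to $R$ are called \emph{residual}, and definable maps to $W$ are called \emph{auxiliary}. A definable map to a fixed finite set counts as residual, via $\{0,1\}^k\sub\RF_1^k$. So does a bounded phase, via multiplication by $N$. ``Piecewise'' means on each part of a finite definable partition.

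A definable function $\delta$ to $\ZZ$ is \emph{small} if $0\le\delta\le v(N)$ for some $N$. Since ramification may be unbounded on $\cK$, small functions need not be bounded. Let $\crs_N(\lambda)\in\RF_N$ be the class of $\varpi^\lambda$ if $\lambda\ge0$, and $0$ otherwise. This map is definable, injective on $[0,v(N)]$, and zero exactly outside that interval.
\end{conv}

Let $x$, $\lambda$ and $\xi$ be tuples of variables running over $K$, $\ZZ$ and residue rings. A \emph{linear term} is an integer linear combination of $1$, the $\lambda_i$, and expressions $v(P(x))$. Here $P$ is a polynomial over $\ZZ$ (over $K$, if parameters are allowed), and $v(0)$ is read as $0$. We rely on the following two known results.

\begin{thm}[Quantifier elimination; see {\cite[Section~5]{CH18}}]\label{thm.qe}
Every formula in $x,\lambda,\xi$ is equivalent, in all $p$-adic fields, to a Boolean combination of conditions
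\[
u\ge0,\qquad u\equiv0\bmod d,\qquad\theta\bigl(\xi,(\ac_NP_i(x))_i,(\crs_Nu_j)_j\bigr),
\]
where $u$ and the $u_j$ are linear terms, the $P_i$ are polynomials, and $\theta$ is a formula all of whose free variables run over residue rings.
\end{thm}

Since we use this exact shape, we recall how it results from the elimination of field quantifiers relative to the leading term structures $K^\times/(1+N\cM)\cong\ZZ\times\RF_N^\times$; see \cite{Fle}. Atomic formulas of those structures have the stated shape, as their partial addition reads $\sum_i\pm\xi_i\crs_N(\lambda_i-\min_j\lambda_j)=0$. Quantifiers over residue rings preserve the shape. For a quantifier $\exists\lambda$, count $\lambda$ among the terms and let $D$ be a common multiple of the moduli. A witness can be moved towards $0$ in steps of $D$ until some term involving $\lambda$ is at bounded distance from $[0,v(N)]$. So we may assume $a\lambda=u'+\delta$, where $0\le\delta\le v(N)$ and where $a\ge1$ and the term $u'$ (free of $\lambda$) come from a finite list. Now quantify over $\crs_N(\delta)$ instead of $\lambda$. Each term becomes $(u''+b\delta)/a$. Its sign, its class modulo $D$ and its image under $\crs_N$ are determined by $\crs_N(\delta)$, the sign of $u''$, the class of $u''$ modulo $aD$, and $\crs_{N'}(\pm u'')$ for $N'=N^{a+|b|}$.

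By Theorem~\ref{thm.qe}, the truth value of a formula is locally constant in the field variables away from the zeros of finitely many non-zero polynomials. In particular, a definable subset of $K^n$ is null if and only if it has empty interior.

\begin{thm}[Cell decomposition with the Jacobian property; see {\cite[Section~6.3]{CLip}}, {\cite[Section~5]{CH18}}]\label{thm.cd}
Let $X\sub S\times K$ and $g\colon X\to K$ be definable. There is an auxiliary map $\rho$ on $X$ such that, for each $s$, every non-empty fiber of $\rho(s,\cdot)$ is a point or a ball, and such that on each of these balls, either $g$ is constant or $v(g(s,x)-g(s,x'))-v(x-x')$ is constant for $x\ne x'$.
\end{thm}

\begin{lem}\label{lem.basic}
\begin{enumerate}
\item Let $X\sub S\times W$ and $g\colon X\to K$ be definable. The sets $Y_s=g(X_s)$ have bounded cardinality, and some residual map on $Y$ is injective on each $Y_s$. If $S$ has no field coordinates, then $Y_s\sub N^{-1}\cO$ for some $N$.
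\item Every phase is of the form $g+\eta$, where $g$ is a definable function to $K$ and $\eta$ is a bounded phase.
\item Every definable $\alpha\colon X\to\ZZ$ piecewise satisfies $d\alpha=u+\delta$, with an integer $d\ge1$, a linear term $u$ and a small function $\delta$. If $X\sub S\times R$, then $\alpha$ is piecewise the sum of a definable function on $S$ and a small function.
\item If $A\sub S\times R$ is definable, then there is a residual map $\sigma$ on $S$ such that, in each field, $A_s$ depends only on $\sigma(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $Y_s$ is countable, so it has empty interior. Hence it consists of roots of the non-zero ones among the polynomials $P_i(s,\cdot)$ given by Theorem~\ref{thm.qe}. This yields the bound on the cardinality and the last assertion. By Theorem~\ref{thm.cd}, some auxiliary map is injective on each $Y_s$. To make it residual, replace the value of each $\ZZ$-valued component by its rank among the values which that component takes on $Y_s$.

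(2) Apply Theorem~\ref{thm.qe} to the condition $y\in f(x)$, and let $P_i(x,y)$ be all the polynomials that occur. Given $x$, let $P$ be the product of the non-zero $P_i(x,\cdot)$, and take $y\in f(x)$. If all roots $c\in K^{\mathrm{alg}}$ of $P$ satisfied $v(y-c)<-v(N)$, then we would have $P_i(x,y+1)\in P_i(x,y)(1+N\cM)$ for all $i$. This would give $y+1\in f(x)$, which is absurd.

So there are roots with $v(y-c)\ge-v(N)$. With their multiplicities, they are the roots of a monic polynomial $Q$ over $K$ which does not depend on $y$. It is definable from $x$, being the monic divisor of $P$ of largest degree $m$ such that $N^mQ(y+T/N)\in\cO[T]$. Let $g(x)$ be the mean of its roots. Then $v(y-g(x))\ge-v(Nm)$, and $m$ is bounded.

(3) Apply Theorem~\ref{thm.qe} to the graph of $\alpha$, with last variable $\lambda$, and let $D$ be a common multiple of the moduli. The formula holds at $\lambda=\alpha(x)$ and fails at $\lambda=\alpha(x)+D$. So some term $a\lambda+u'$ with $a\ne0$ is neither negative at both points nor larger than $v(N)$ at both points. Thus
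\[
-|a|D\le a\alpha+u'\le v(N)+|a|D .
\]
Piecewise, we get $a\alpha+u'=c+\delta$ with $c\in\ZZ$ and $0\le\delta\le v(N)$. This gives the first claim, where for $a<0$ we use $v(N)-\delta$ in place of $\delta$. If $X\sub S\times R$, then $u$ is a function on $S$, and $\alpha-\lceil u/d\rceil$ is small.

(4) Apply Theorem~\ref{thm.qe} to $A$. Let $\sigma$ record the residue ring coordinates of $s$, the truth values of the inequalities and congruences, and all $\ac_NP_i$ and $\crs_Nu_j$.
\end{proof}

\begin{defn}
A phase $f$ \emph{oscillates} on a ball $B$ if there is an integer $r$ such that, for every $x\in B$, the ball $x+\varpi^r\cO$ is contained in $B$ and $h\mapsto f(x+h)-f(x)$ induces a bijection $\varpi^r\cO/\varpi^r\cM\to\cO/\cM$.
\end{defn}

In that case $r$ is unique, and $\int_B\psi(f)\,d\mu=0$.

\begin{lem}\label{lem.field}
Let $X\sub S\times K$ be definable, with an auxiliary map $\rho_0$ and finitely many phases $f_i$. There is an auxiliary map $\rho$ on $X$ such that every non-empty fiber of $\rho(s,\cdot)$ is a point or a ball on which $\rho_0$ is constant and on which each $f_i$ is constant or oscillates.
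\end{lem}

\begin{proof}
Write $f_i=g_i+\eta_i$ as in Lemma~\ref{lem.basic}(2), and add the $\eta_i$ to $\rho_0$. Apply Theorem~\ref{thm.cd} to the $g_i$ in turn, each time treating the values of $\rho_0$ and of the previous auxiliary maps as further parameters. Let $\rho$ consist of all these maps. On a ball so obtained, $g_i$ is constant or satisfies $v(g_i(x)-g_i(x'))=v(x-x')-r$ for some $r$. In the second case, $f_i$ oscillates if the ball contains a translate of $\varpi^r\cO$, because an injection between sets with $q$ elements is bijective. Otherwise $f_i$ is constant on the ball.
\end{proof}

\begin{notn}
If $\beta\colon T\to\ZZ_{>0}$ is definable, or if $\beta$ is the constant $\infty$, we put
\[
T[\beta]=\{(t,j)\in T\times\ZZ\mid0\le j<\beta(t)\}.
\]
\end{notn}

\begin{lem}\label{lem.Z}
Let $X\sub S\times\ZZ$ be definable, with finitely many phases, residual maps and definable functions $\alpha_i\colon X\to\ZZ$. Piecewise, $X$ is in definable bijection over $S$ with a set $T[\beta]$, where $T\sub S\times R$, in such a way that the phases and residual maps depend only on $t$ and that $\alpha_i=c_i(t)+m_ij$, with $c_i$ definable and $m_i\in\ZZ$.
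\end{lem}

\begin{proof}
By Lemma~\ref{lem.basic}(3), we may assume $d_i\alpha_i=u_i+\delta_i$. By Lemma~\ref{lem.basic}(1) and (2), there is a residual map $\sigma$ on $X$ such that the phases, the given residual maps and the $\delta_i$ are functions of $s$ and $\sigma$. Apply Theorem~\ref{thm.qe} to the graph of $\sigma$, counting the last coordinate $\lambda$ of $X$ among the terms. Let $D$ be a common multiple of the moduli and the $d_i$. Let $\rho$ be the residual map on $S\times\ZZ$ which records $\lambda\bmod D$ and, for each term $u$, the truth value of $u\ge0$ and $\crs_N(u)$.

A fiber of $\rho(s,\cdot)$ which meets $X_s$ is contained in $X_s$, and $\sigma$ is constant on it. Prescribing $\rho$ confines each term to $(-\infty,0)$, to $(v(N),\infty)$, or to a single value. So the fiber is the intersection of a class modulo $D$ with an interval that is bounded on at least one side. Let $T$ be the image of $X$ under $(s,\rho)$. Partition $T$ according to whether the fiber is finite, unbounded above or unbounded below, and parametrize the fiber as $\lambda=a(t)\pm Dj$. Since $\delta_i$ is constant on it and $d_i$ divides $D$, the function $\alpha_i$ has the required form.
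\end{proof}

\begin{lem}\label{lem.conv}
Let $X\sub S\times W$ and $\nu,\alpha_1,\dots,\alpha_k\colon X\to\ZZ$ be definable, and fix $K$ and $s$. Then $q^\nu$ is summable on $X_s$ if and only if $\{x\in X_s\mid\nu(s,x)\ge m\}$ is finite for every $m$. In that case, $z^\nu\alpha_1\cdots\alpha_k$ is summable on $X_s$ for every real $z>1$.
\end{lem}

\begin{proof}
Fix also the residue ring coordinates, for which there are finitely many choices. By Theorem~\ref{thm.qe}, the data become Presburger definable. By rectilinearization \cite[Theorem~2]{Clu}, the set is then a finite disjoint union of copies of sets $\NN^r$ on which all the functions are affine. Both conditions say that all slopes of $\nu$ are negative, and the last assertion follows.
\end{proof}

\section{Integrands defined in terms of auxiliary data}\label{sec.aux}

We need to sum over $\ZZ$ and over residue rings inside $E_S$. The following construction is modelled on the sets $P(\Lambda,\nu)$ of \cite{CH}. Let $B(r)=\varpi^{-r}\cO$, a ball of measure $q^r$. For $\lambda\in\ZZ$ and $\xi\in\RF_N$, put
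\begin{align*}
U(\lambda)&=\{x\mid v(x)=\lambda,\ \ac_1(x)=1\}\times B(\lambda+1),\\
U(\xi)&=\{x\in\cO\mid x\bmod N\cM=\xi\}\times B(v(N)+1).
\end{align*}
For $w\in W$, let $U(w)$ be the product of the $U(w_i)$. These are pairwise disjoint boxes of measure $1$.

\begin{defn}
A \emph{weighted integrand} $(X,\nu,f)$ consists of a definable set $X\sub S\times K^n\times W$, a definable function $\nu\colon X\to\ZZ$ and a phase $f$ on $X$, such that $q^\nu$ is integrable on each $X_s$ (with the counting measure on $W$). It is \emph{discrete} if $n=0$. We put $[X,\nu,f]=[\hat X,f]\in E_S$, where
\[
\hat X=\bigcup_{(s,x,w)\in X}\{(s,x)\}\times U(w)\times B(\nu(s,x,w))
\]
and where $f$ is pulled back along the natural map $\hat X\to X$.
\end{defn}

Thus $I[X,\nu,f]$ is the integral of $q^\nu\psi(f)$ over $X_s$, and $[X,0,f]=[X,f]$ for an ordinary integrand. The next lemma uses only (E1)--(E4).

\begin{lem}\label{lem.calc}
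\begin{enumerate}
\item Let $Z\sub S\times K^n$ be definable, with a phase $g$. Let $(X,g)$ and $(Y,g)$ be integrands whose fibers over each $z\in Z$ are boxes of the same measure. Then $[X,g]=[Y,g]$.
\item The class $[X,\nu,f]$ is additive in $X$ and independent of the order of the coordinates, and $[X,\nu,f]\cdot[Y,\nu',g]=[X\times_SY,\nu+\nu',f+g]$.
\item Let $(X,\nu,f)$ be a weighted integrand with $X\sub Z\times K$. If all $X_z$ are points, then $[X,\nu,f]=0$. If $X_z$ is a ball of measure $q^{r(z)}$ for each $z$, and $\nu$ and $f$ depend only on $z$, then $[X,\nu,f]=[Z,\nu+r,f]$.
\item Replacing $X$ by the graph of an auxiliary map on $X$ does not change $[X,\nu,f]$. Classes of discrete weighted integrands are invariant under definable bijections over $S$ which respect $\nu$ and $f$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $q^{r(z)}$ be the common measure. The set with fibers $X_z\times Y_z\times B(-r(z))$ over $Z$ is a family of unit boxes over $X$, and also over $Y$. Now apply (E3) and (E4).

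(2) Use (E1) and (E3), and apply (1) to the boxes $B(\nu)\times B(\nu')$ and $B(\nu+\nu')$.

(3) The first claim is (E2). For the second one, apply (1) to $X_z\times B(\nu)$ and $B(\nu+r)$.

(4) The first claim is (E4). The second one follows by comparing both sides with the graph of the bijection.
\end{proof}

\begin{rem}\label{rem.funct}
A definable map $h\colon T\to S$ induces a ring homomorphism $h^*\colon E_S\to E_T$, compatible with $I$. For a finite definable partition of $S$ into sets $S_i$, we have $E_S=\prod_iE_{S_i}$. If $T\sub S\times R$, with projection $\pi\colon T\to S$, then an integrand $(X,f)$ over $T$ gives a weighted integrand $(X,0,f)$ over $S$, because $R$ is finite in each field. Up to the order of coordinates, this turns each instance of a rule into an instance of the same rule. So we obtain an additive map $\pi_!\colon E_T\to E_S$. It sends $[X,\nu,f]$ to the same symbol read over $S$, and $\pi_!(\pi^*\Xi\cdot\Theta)=\Xi\cdot\pi_!\Theta$.
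\end{rem}

\begin{notn}\label{notn.mon}
Let $(X,\nu,f)$ be discrete and let $\alpha_1,\dots,\alpha_k\colon X\to\NN$ be definable. We put
\[
[X,\nu,f;\alpha_1\cdots\alpha_k]=\bigl[\{(x,j_1,\dots,j_k)\mid x\in X,\ 0\le j_i<\alpha_i(x)\},\nu,f\bigr],
\]
which makes sense by Lemma~\ref{lem.conv}. By Lemma~\ref{lem.calc}, this is symmetric in the $\alpha_i$ and additive in each of them, and a factor $\alpha_i=1$ can be omitted. It therefore extends to $\ZZ$-valued $\alpha_i$ and then to symbols $[X,\nu,f;P]$, where $P$ is a formal polynomial in such functions with integer coefficients.

For definable $\nu,\alpha\colon S\to\ZZ$ and a phase $f$ on $S$, we write
\[
\LL^\nu=[S,\nu,0],\qquad\ee(f)=[S,0,f],\qquad\langle\alpha\rangle=[S,0,0;\alpha].
\]
We have $\LL^{\nu+\nu'}=\LL^\nu\LL^{\nu'}$ and $\ee(f+f')=\ee(f)\ee(f')$, so these elements are units. A \emph{monomial} on $S$ is a product $\ee(f)\LL^\nu\langle\alpha_1\rangle\cdots\langle\alpha_k\rangle$. A \emph{finite sum} on $S$ is a class $[A,0,\eta]$ with $A\sub S\times R$ and $\eta$ bounded.
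\end{notn}

\begin{lem}\label{lem.fin}
\begin{enumerate}
\item Finite sums are closed under sums, products, pull-backs and the maps $\pi_!$. Two finite sums with the same image under $I$ are equal.
\item If $\delta$ is small and $\eta$ is bounded, then $\LL$, $\LL^\delta$, $\langle\delta\rangle$ and $\ee(\eta)$ are finite sums.
\item The elements $\LL^a-1$ for $a\in\ZZ\setminus\{0\}$ and the non-zero integers are units of $E_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $M$ divides $N$, multiplication by $N/M$ embeds $\RF_M$ into $\RF_N$. So any two finite sums can be represented by disjoint subsets of one set $S\times\RF_N^k$. The closure properties are now clear. By Lemma~\ref{lem.calc}(1), we have $[A,0,\eta]=\LL^{k(v(N)+1)}[\tilde A,\eta]$, so the second claim is (E5) with $(Z,g)=(S,0)$.

(2) If $A_s$ is the ideal of $\RF_N$ with $q^{\delta(s)}$ elements, then $\hat A_s$ is a box of measure $q^{\delta(s)}$, so $[A,0,0]=\LL^\delta$. In the same way, $[S\times\RF_1,0,0]=\LL$. For $\langle\delta\rangle$, use the injection $\crs_N$. The case of $\ee(\eta)$ is trivial.

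(3) For $a>0$, the class $G=[S\times\NN,-aj,0]$ satisfies $G=1+\LL^{-a}G$, so $1-\LL^{-a}$ is a unit. For a prime $\ell$, let $A\sub\RF_1^\ell$ be the set of monic irreducible polynomials of degree $\ell$. It has $(q^\ell-q)/\ell$ elements. By (1), $\ell\cdot[S\times A,0,0]$ equals the unit $\LL^\ell-\LL$.
\end{proof}

\begin{defn}\label{defn.F}
Let $F_S$ be the subring of $E_S$ generated by the finite sums and by the inverses of $\LL$, $\LL^{v(N)}$, $\LL^a-1$ and $a$, for all integers $N,a\ge1$.
\end{defn}

\begin{rem}\label{rem.F}
Every element of $F_S$ becomes a difference of two finite sums after multiplication by a unit. Hence $I$ is injective on $F_S$. Moreover, every element of $F_S$ is a pull-back along a residual map on $S$, by Lemma~\ref{lem.basic}(4) applied to the graphs of the bounded phases involved.
\end{rem}

\begin{lem}\label{lem.osc}
Let $(X,\nu,f)$ be a weighted integrand with $X\sub Z\times K$. If each $X_z$ is a ball on which $\nu$ is constant and $f$ oscillates, then $[X,\nu,f]=0$.
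\end{lem}

\begin{proof}
Let $r=r(z)$ be as in the definition of oscillation, and put
\[
Y=\{(z,x,y)\mid x,y\in X_z,\ v(x-y)\ge r\}.
\]
Applying Lemma~\ref{lem.calc}(3) to the variable $x$ gives $[X,\nu,f]=[Y,\nu+r,f(z,y)]$. Now adjoin the coordinate $\xi=f(z,y)-f(z,x)\in\RF_1$ to $Y$. For given $(z,x,\xi)\in X\times\RF_1$, the variable $y$ runs over a ball of measure $q^{-r-1}$. So the same class equals
\[
[X\times\RF_1,\nu-1,f+\xi]=[X,\nu-1,f]\cdot[S\times\RF_1,0,\xi].
\]
The last factor is a finite sum with value $0$, so it vanishes.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

We begin by removing all variables of integration that run over $K$ or $\ZZ$.

\begin{prop}\label{prop.int}
As an $F_S$-module, $E_S$ is generated by the symbols $[X,\nu,f;P]$ with $X\sub S\times R$.
\end{prop}

\begin{proof}
Let $(X,\nu,f)$ be a weighted integrand which is not discrete. Apply Lemma~\ref{lem.field} to one of its field variables, with $\rho_0=\nu$, and pass to the graph of $\rho$. Then $X\sub Z\times K$, and each $X_z$ is a point or a ball on which $\nu$ is constant. Partition $Z$ according to whether $X_z$ is a point, a ball on which $f$ is constant, or a ball on which $f$ oscillates. In each case, Lemma~\ref{lem.calc}(3) or Lemma~\ref{lem.osc} removes the variable. So $E_S$ is generated by classes of discrete weighted integrands.

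We now treat all symbols $[X,\nu,f;P]$, by induction on the number of factors $\ZZ$ in $W$. Apply Lemma~\ref{lem.Z} to one such factor. We may then assume that $X=T[\beta]$, where $T$ involves one factor $\ZZ$ less, that $f$ depends only on $t$, and that $\nu=c(t)+mj$. After expanding $P$, it suffices to consider
\[
\Sigma_a=[X,\nu,f;j^aQ]\qquad(a\ge0),
\]
where $Q$ is a polynomial in functions of $t$. Compute the corresponding symbol for $T[\beta+1]$ in two ways: by splitting off $j=0$ and shifting $j$, and by splitting off $j=\beta$. This gives
\begin{equation}\label{eq.shift}
\LL^m\sum_{b=0}^a\binom ab\Sigma_b+[T,c,f;0^aQ]=\Sigma_a+[T,c+m\beta,f;\beta^aQ],
\end{equation}
where $0^0=1$ and where the last term is absent if $\beta=\infty$. The two symbols on $T$ are defined, since $c$ and $c+m\beta-m$ are the values of $\nu$ at $j=0$ and $j=\beta-1$. The induction hypothesis applies to them.

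If $m\ne0$, then $\LL^m-1$ is invertible in $F_S$, so (\ref{eq.shift}) expresses $\Sigma_a$ through symbols on $T$ and the $\Sigma_b$ with $b<a$. If $m=0$, we use (\ref{eq.shift}) with $a+1$ in place of $a$. Then $\Sigma_{a+1}$ cancels and $\Sigma_a$ has the invertible coefficient $a+1$. In both cases we conclude by induction on $a$.
\end{proof}

A \emph{cover} of $S$ is a surjective projection $\pi\colon S'\to S$, where $S'\sub S\times R$ is definable and has fibers of bounded cardinality. For a cover, $\pi^*$ is injective. Indeed, $\pi_!\pi^*\Xi=\Xi\cdot\pi_!1$, and by Lemma~\ref{lem.fin}, $\pi_!1$ is piecewise a positive integer and hence a unit.

\begin{prop}\label{prop.normal}
For every $\Xi\in E_S$ there is a cover $\pi\colon S'\to S$ such that $\pi^*\Xi$ is an $F_{S'}$-linear combination of monomials on $S'$.
\end{prop}

\begin{proof}
Fiber products of covers are covers. So by Proposition~\ref{prop.int}, we may assume
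\[
\Xi=[X,\nu,f;\alpha_1\cdots\alpha_k]=\tau_!\bigl(\ee(f)\LL^\nu\langle\alpha_1\rangle\cdots\langle\alpha_k\rangle\bigr),
\]
where $X\sub S\times R$ and $\tau\colon X\to S$ is the projection. Write $f=g+\eta$ as in Lemma~\ref{lem.basic}(2). By Lemma~\ref{lem.basic}(1), for $m$ large enough, the set of all $(s,y_1,\dots,y_m)$ with $\{y_1,\dots,y_m\}=g(X_s)\cup\{0\}$ is in definable bijection over $S$ with a cover. After pulling back to that cover and partitioning $X$, we may assume that $g$ is a function on the base.

By Lemma~\ref{lem.basic}(3) and a further partition of $X$, each of $\nu,\alpha_1,\dots,\alpha_k$ is the sum of a function on the base and a small function. Expand the product, and move the factors that come from the base out of $\tau_!$. They form monomials, and the remaining factors are finite sums by Lemma~\ref{lem.fin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
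Let $S\sub K^n\times\ZZ^r\times R$, and let $\Xi\in E_S$ satisfy $I(\Xi)=0$. We prove $\Xi=0$ by induction on $(n,r)$, ordered lexicographically. We may work piecewise on $S$. Passing to a cover does not change $(n,r)$, so by Proposition~\ref{prop.normal} we may assume that $\Xi$ is an $F_S$-linear combination of monomials.

\medskip
Case 1. $n>0$.
\medskip

Write $S\sub S_0\times K$. By Remark~\ref{rem.F}, we have $\Xi=\sum_i\ee(f_i)\Theta_i$, where the $\Theta_i$ are pull-backs along one auxiliary map $\rho_0$. Apply Lemma~\ref{lem.field} to $\rho_0$ and to all differences $f_i-f_{i'}$. Let $h\colon S\to T$ be the map $(s_0,x)\mapsto(s_0,\rho(s_0,x))$ onto its image. Then $T$ has $n-1$ field coordinates, and the $\Theta_i$ lie in $h^*E_T$.

After partitioning $T$, each $f_i-f_{i'}$ is constant on all fibers of $h$ or oscillates on all of them. The first alternative defines an equivalence relation on the indices, and for equivalent indices, $f_i-f_{i'}$ comes from a phase on $T$. If $J$ is a set of representatives, we therefore get
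\[
\Xi=\sum_{i\in J}\ee(f_i)\,h^*\Xi_i\qquad\text{with }\Xi_i\in E_T .
\]
If $J$ has more than one element, then the fibers of $h$ are balls on which the functions $\psi(f_i)$, $i\in J$, are pairwise orthogonal. So in any case these functions are linearly independent on each fiber. Hence $I(\Xi_i)=0$, and $\Xi_i=0$ by induction.

\medskip
Case 2. $n=0$ and $r>0$.
\medskip

Write $S\sub S_0\times\ZZ$. Apply Lemma~\ref{lem.Z} to the phases and functions in the monomials and to the residual maps from Remark~\ref{rem.F}. We may then assume $S=T[\beta]$, where $T$ has $r-1$ coordinates in $\ZZ$, and
\[
\Xi=\sum_{0\le a<k,\ |b|\le k}\langle j\rangle^a\,\LL^{bj}\,h^*\Xi_{a,b}
\]
for some $k$ and some $\Xi_{a,b}\in E_T$, where $h\colon S\to T$ is the projection.

The sequences $j^aq^{bj}$ form a basis of the solutions of a linear recurrence of order $M=k(2k+1)$. So they are linearly independent on $\{0,\dots,M-1\}$, whatever $q$ is. Over the part of $T$ where $\beta\ge M$, this gives $I(\Xi_{a,b})=0$, and $\Xi_{a,b}=0$ by induction. The rest of $S$ splits, according to the value of $j$, into finitely many sets in definable bijection with subsets of $T$. The induction hypothesis applies to each of them.

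\medskip
Case 3. $n=r=0$.
\medskip

By Lemma~\ref{lem.basic}(1) and (2), every phase on $S$ is bounded. A linear term is now a combination of $1$ and of valuations of constants. So by Lemma~\ref{lem.basic}(3), every definable $\alpha\colon S\to\ZZ$ satisfies $|\alpha|\le c+v(N)$ for some integers $c$ and $N$. Piecewise, it is then of the form $c'+\delta-v(N)$, with $c'\in\ZZ$ and $\delta$ small. By Lemma~\ref{lem.fin}(2), all our monomials lie piecewise in $F_S$, and so does $\Xi$. Thus $\Xi=0$ by Remark~\ref{rem.F}.

\medskip
If all phases are zero, we take $g=\eta=0$ whenever Lemma~\ref{lem.basic}(2) is used. Then no oscillation occurs and no non-zero phase is ever introduced, which proves the second assertion.
\end{proof}

\section{Proofs of the remaining results}\label{sec.rest}

\begin{proof}[Proof of Corollary~\ref{cor.Qp}]
The relations (C), (U) and (O) hold in $E_S$ by Theorem~\ref{thm.main}. It remains to derive (E1)--(E5) from the relations listed.

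(1) Take data as in (E5), with $\eta_1$ and $\eta_2$ mapping to $H=M^{-1}\cO/\cM$ for some integer $M$. Let $n_i(z,a)$ be the number of $\xi\in A_{i,z}$ with $\eta_i(z,\xi)=a$. The character $\psi$ is injective on the cyclic $p$-group $H$. The integer relations between roots of unity of $p$-power order are spanned by the sums over the cosets of the group of $p$-th roots of unity. So the hypothesis of (E5) says that $n_1(z,\cdot)-n_2(z,\cdot)$ is invariant under translation by $\RF_1\sub H$.

Let $A=(A_1\sqcup A_2)\times\RF_1$, with last coordinate $b$. Define $\theta_1,\theta_2\colon A\to H$ as follows: $\theta_1$ is $\eta_1$ on the first part and $\eta_2+b$ on the second, while $\theta_2$ is $\eta_1+b$ on the first part and $\eta_2$ on the second. By the invariance, the fibers of $\theta_1$ and $\theta_2$ over any $(z,a)$ have the same cardinality. Apply the counting case of (E5) over the integrand $(\widehat{Z\times H},g+a)$. With Lemma~\ref{lem.calc}, it yields $[A,0,g+\theta_1]=[A,0,g+\theta_2]$. The parts whose phase involves $b$ vanish by (O). What remains is $\LL[A_1,0,g+\eta_1]=\LL[A_2,0,g+\eta_2]$, which is the conclusion of (E5) multiplied by a unit.

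(2) The rule (E3) follows from (E1), (E2) and (C). In the situation of (E4), definable Skolem functions \cite{Dri} provide definable $a_i,b_i$ with $X_z=\prod_i(a_i(z)+b_i(z)\cO)$. After removing a null set, each $Z_s$ is open and these functions are $C^1$ on it. Then $(z,y)\mapsto(z,(a_i+b_iy_i)_i)$ is a map $Z\times\cO^m\to X$ as in (C), and (E4) follows using (U). For the counting case of (E5), partition $Z$ so that the sets $A_{i,z}$ do not depend on $z$. Both sides are then the same multiple of $[Z\times(N\cM)^k,g]$. Now apply (1).

For $S=\{0\}$, the image of $I$ lies in $\QQ(\zeta_{p^\infty})$ by Proposition~\ref{prop.int}. It contains $\QQ$ by Lemma~\ref{lem.fin}(3), and it contains all $\psi(p^{-k})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mult}]
Let $S$ be any definable set. Consider pairs $(X,\varphi)$, where $\varphi$ is integrable on the fibers and of the form
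\[
\varphi=c\,\psi(f)\,\omega,\qquad\omega=z_1^{\kappa_1}\cdots z_k^{\kappa_k},
\]
with $c\in\CC$, a phase $f$, numbers $z_i\in\CC^\times$ and definable $\kappa_i\colon X\to\ZZ$. Let $E'_S$ be the complex vector space generated by these pairs, modulo $[X,c\varphi]=c[X,\varphi]$ and (E1)--(E4). It is a ring as before.

For $S\sub K^m$, there is a surjection $E'_S\to V_S$ compatible with integration. Indeed, by Skolem functions, $f$ lifts to $K$ and $\kappa_i=v(h_i)$ with $h_i$ semi-algebraic, and (E3) and (E4) hold in $V_S$ by the preceding proof. Conversely, each $\chi_i$ is trivial on some $1+N\cM$, so every character function is piecewise of the above form. It thus suffices to prove that integration is injective on $E'_S$.

Every $R$ is now a finite set of definable points. So (E5) holds in $E'_S$ by additivity and linearity, $\LL=q$, small functions are piecewise constant, and finite sums are piecewise scalars. We repeat Sections~\ref{sec.aux} and~\ref{sec.proof}, carrying the factor $\omega$ along in all symbols and monomials. Whenever Lemma~\ref{lem.basic}(3), \ref{lem.field} or~\ref{lem.Z} is applied to $\nu$, we apply it to the $\kappa_i$ as well. The argument changes in three places.

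(a) In Notation~\ref{notn.mon}, we need that polynomial factors preserve the summability of $q^\nu|\omega|$. On each set $\NN^r$ as in the proof of Lemma~\ref{lem.conv}, this function is a product of geometric sequences. It is summable only if all their ratios are less than $1$, which gives the claim.

(b) In (\ref{eq.shift}), the factor $\LL^m$ becomes the scalar $\zeta=q^m\prod_iz_i^{m_i}$, where $m_i$ is the slope of $\kappa_i$. The cases $m\ne0$ and $m=0$ become the cases $\zeta\ne1$ and $\zeta=1$. Taking $T=S$, $a=0$, $Q=1$, $f=0$, $\nu=j$ and $\omega=q^{-j}$ in (\ref{eq.shift}), we also obtain $\LL^\beta=[S,q^\beta]$ for every positive definable $\beta$, and hence for every definable $\beta\colon S\to\ZZ$.

(c) In Case 2, the last identity lets us write $\Xi=\sum_{a,\zeta}\langle j\rangle^a[S,\zeta^j]\,h^*\Xi_{a,\zeta}$, where $0\le a<k$ and $\zeta$ runs over finitely many distinct elements of $\CC^\times$. The sequences $j^a\zeta^j$ again form a basis of the solutions of a linear recurrence, so we conclude as before.

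Case 1 is unchanged, and in Case 3 the set $S$ is finite and $\Xi$ is a scalar at each of its points.
\end{proof}

The next proof uses the idea of restricting definable sets to the rational points of a subfield; compare \cite{HK}.

\begin{proof}[Proof of Proposition~\ref{prop.sharp}]
Both sets have measure $2/p$ if $p\equiv1\bmod4$, and both are empty otherwise.

We first note that finiteness of measure is a first order condition. Let $Z\sub K^n$ be given by a formula. Applying Theorem~\ref{thm.cd} to one coordinate after the other, we find, for all $p$-adic fields at once, an auxiliary map on $Z$ with the following property. In the fiber over $w$, each coordinate runs, once the preceding ones are fixed, over a point or over a ball, and the type and radius depend only on $w$. Discard those $w$ for which a point occurs, and let $q^{\nu(w)}$ be the measure of the remaining fibers. By Lemma~\ref{lem.conv}, the convergence of $\mu(Z)=\sum_wq^{\nu(w)}$ is expressed by a sentence.

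Now suppose that a derivation of $[X,0]=[Y,0]$ exists. It involves finitely many formulas, and its correctness is expressed by one sentence, true in all $\QQ_p$. By the Ax--Kochen principle in the form of \cite{Pas}, for large residue characteristic this sentence is equivalent to a sentence about the residue field. By Ax \cite{Ax}, a sentence true in almost all prime finite fields is true in all finite fields of large characteristic. So the derivation is correct in the unramified quadratic extension $L$ of $\QQ_p$, with $\varpi=p$, for some prime $p\equiv3\bmod4$.

The non-trivial automorphism $\tau$ of $L/\QQ_p$ preserves all definable sets. A $\tau$-stable ball $a+p^r\cO_L$ contains $(a+\tau a)/2$, so it meets $\QQ_p$ in a ball of measure $p^{-r}$. In particular, phases send $\QQ_p$-points to $\QQ_p/p\ZZ_p$. For the integrands occurring in the derivation, put
\[
I'(Z,f)=\int_{Z_L\cap\QQ_p^n}\psi(f)\,d\mu,
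\]
using the character and the measure of $\QQ_p$. The domain has measure at most $\sum_wp^{\nu(w)}$, which is finite by Lemma~\ref{lem.conv}.

Clearly $I'$ respects (E1), (E3) and (O). It respects (E2), because a definable set with empty interior lies in a hypersurface defined over $\ZZ$. It respects (E4) by the remark on $\tau$-stable balls. It respects (C), because $\phi$ commutes with $\tau$ and so restricts to a bijection of $\QQ_p$-points with the same Jacobian. Hence $I'(X,0)=I'(Y,0)$. But $-1$ is a square in $L$ and not in $\QQ_p$, so $I'(X,0)=0$ and $I'(Y,0)=2/p$. This is a contradiction.
\end{proof}

\begin{rem}\label{rem.ss}
For general $\cK$, one cannot replace (E5) by any collection of rules that are true for integrals in each field and whose hypotheses are expressed by sentences. Let $y^2=x^3+ax+b$, with $a,b\in\ZZ$, be an elliptic curve without complex multiplication. For large $p$, the identity
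\[
\mu\{(x,y)\in\ZZ_p^2\mid y^2\equiv x^3+ax+b\bmod p\}=\mu(p\ZZ_p)
\]
holds exactly when $p$ is supersingular. Such primes form an infinite set \cite{Elk} of density zero \cite{Ser}. Let $\cK$ consist of the corresponding fields $\QQ_p$. A derivation by such rules would prove the identity in every $\QQ_p$ that satisfies a certain sentence true on $\cK$. This is impossible, since an infinite set of primes defined by a sentence has positive density \cite{Ax,Pas}.
\end{rem}

\begin{rem}\label{rem.final}
We close with two variants and an open question.
\begin{enumerate}
\item One may admit fields $\mathbb{F}_q((t))$ in $\cK$, if all hypotheses and conclusions are only required in characteristic zero and in sufficiently large characteristic. Theorems~\ref{thm.qe} and~\ref{thm.cd} hold in that sense by the Ax--Kochen principle, and each step in the proof of Theorem~\ref{thm.main} excludes only finitely many characteristics. We have no result in small positive characteristic.
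\item Identities between integrals $\int_{X_s}\chi(h)\psi(f)\,d\mu$ over sets of finite measure which hold for all unitary characters $\chi$ of $K^\times$, of all conductors, can be brought into the form of Theorem~\ref{thm.main}. A finite complex measure on $K^\times$ is determined by its Fourier transform. So such an identity is equivalent to the corresponding one for the integrals of $\psi(f)$ over the sets $h^{-1}(a+a\cM^r)$, with $a\in K^\times$ and $r\ge1$ as further parameters.
\item The sets in Proposition~\ref{prop.sharp} become equivalent if one allows change of variables along finite coverings and division by their degree. We do not know whether these operations, together with (O), can replace (E5) for the class of all $\QQ_p$. By Corollary~\ref{cor.Qp}(1), it would suffice to derive the identities between point counts.
\end{enumerate}
\end{rem}

\end{document}
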